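\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dd}{\operatorname{domdim}}
\newcommand{\rdd}{\text{-}\mathrm{domdim}}
\newcommand{\rcd}{\text{-}\mathrm{codomdim}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
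\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Relative and classical dominant dimensions of $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Erdmann proved that, over a quasi-hereditary algebra with a simple
preserving duality, the relative dominant dimension of the regular module with
respect to a partial tilting module is twice that of the characteristic tilting
module. They used this to compute the relative dominant dimension of
$S_q(2,d)$ with respect to tensor space.

We extend their formula to all finite-dimensional algebras with a duality, with
the characteristic tilting module replaced by any direct sum of self-dual
indecomposable modules. We then determine, for all $n$, $d$, $q$ and over every
field, both the relative dominant dimension of $S_q(n,d)$ with respect to
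$V^{\otimes d}$ and its classical dominant dimension. This settles the two
problems posed by Cruz and Erdmann. For $n\geq 3$ and $d$ at least the quantum
characteristic $\ell$, the classical dominant dimension is $2(m-1)$, where $m$
is the least positive integer with $(n-m)(\ell-m)\leq d-\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Dominant dimension measures how much homological information survives a Schur
functor. The basic example is the Schur algebra $S(n,d)$ with $n\geq d$, which
is a quasi-hereditary cover of the group algebra of the symmetric group in the
sense of \cite{Rou}. Hemmer and Nakano \cite{HN} compared extensions on the two
sides. Fang and Koenig \cite{FK} explained their result by showing that
$S(n,d)$ has dominant dimension $2(p-1)$ in characteristic $0<p\leq d$, twice
that of its characteristic tilting module. The $q$-analogue is due to Fang and
Miyachi \cite{FM}.

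When $n<d$, the tensor space $V^{\otimes d}$ need not be projective, and there
are two invariants to consider. One is the classical dominant dimension. The
other is Cruz's relative dominant dimension with respect to $V^{\otimes d}$
\cite{Cr}, which governs a cover of the quotient of the Hecke algebra acting
faithfully on $V^{\otimes d}$. Cruz and Erdmann \cite{CE1} proved that
\begin{equation}\label{eq:CE}
 Q\rdd_A A=2\cdot Q\rdd_A T
\end{equation}
whenever $A$ is quasi-hereditary with a simple preserving duality, $T$ is its
characteristic tilting module and $Q\in\add T$. From this they obtained the
relative invariant for $n=2$.

\subsection*{Questions to be addressed and setup}
Let $K$ be a field of characteristic $p\geq0$ and let $q\in K^\times$. Let
$\ell$ be the least positive integer with $1+q+\dots+q^{\ell-1}=0$, so that
$\ell=p$ if $q=1$ and $p>0$. The algebra $S=S_q(n,d)$ is semisimple if there is
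no such integer, if $d<\ell$, or if $n=1$, and then all dimensions below are
infinite. We therefore assume that $\ell$ is finite and $n\geq2$. We consider
three questions, of which the last two are posed in the introduction of
\cite{CE1}.
\begin{enumerate}[(1)]
\item \emph{Which hypotheses does \eqref{eq:CE} need?}
\item \emph{What is $V^{\otimes d}\rdd_S S$ for arbitrary $n$ and $d$?}
\item \emph{What is $\dd S$ when $n<d$?}
\end{enumerate}
Concerning (2), there is a general lower bound in \cite[Section 8]{Cr}. Apart
from $n=2$, $n\geq d$ and the cases where $V^{\otimes d}$ is a full tilting
module, the only exact value we know of is $4(p-1)$ for the classical algebra
$S(p,2p)$, obtained in \cite{CE2}. Concerning (3), Fang \cite{Fa} proved that
$\dd S(n,d)\geq2$ if $d\leq n(p-1)$, and \cite{CE1} records the problem as open
even for $n=2$.

\subsection*{Main results}
For the first question, neither a highest weight structure nor a tilting
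module is needed.

\begin{thmintro}[see Theorem \ref{thm:double}]\label{A}
Let $A$ be a finite-dimensional algebra with a duality on its module category.
Let $T$ be a module whose indecomposable summands are all self-dual, and let
$Q\in\add T$. Put $t=Q\rdd_AT$ and $f=T\rdd_AA$. Then
\[ Q\rdd_AA\geq\min\{2t,f\},\]
with equality unless $f=2t+1<\infty$.
\end{thmintro}

Every tilting module, and every Wakamatsu tilting module, has $f=\infty$. So
\eqref{eq:CE} holds for all of these as soon as their indecomposable summands
are self-dual. The exception $f=2t+1$ cannot be removed (Example
\ref{ex:sharp}). For finitistic dimension, Mazorchuk \cite{Ma} observed that
the doubling theorem of \cite{MO} likewise rests only on a tilting module with
self-dual summands. Hu and Xiao \cite{HX} proved the consequence of
\eqref{eq:CE} that a faithful $Q$ has the double centraliser property.

\begin{thmintro}[see Theorem \ref{thm:tensor}]\label{B}
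Let $T$ be the characteristic tilting module of $S=S_q(n,d)$, $d\geq1$. Then
\[
V^{\otimes d}\rdd_SS=2\cdot V^{\otimes d}\rdd_ST=
\begin{cases}
2(\ell-1), & \text{if } n>\ell \text{ and } d\geq \ell,\\
2(\ell-1)d/\ell, & \text{if } n=\ell \text{ and } \ell\mid d,\\
\infty, & \text{otherwise.}
\end{cases}
\]
\end{thmintro}

The second line contains the value $d$ of \cite{CE1} and the value $4(p-1)$ of
\cite{CE2}. The theorem also gives the Hemmer--Nakano dimension of the
associated cover (Corollary \ref{cor:HN}).

\begin{thmintro}[see Theorems \ref{thm:small}, \ref{thm:large} and
\ref{thm:two}]\label{C}
Let $d\geq\ell$.
\begin{enumerate}[(a)]
\item If $n\geq3$, then
\[\dd S_q(n,d)=2(m-1),\quad\text{where } m=\min\{k\geq1: (n-k)(\ell-k)\leq d-\ell\}.\]
In particular, $S_q(n,d)$ has a faithful projective-injective module if and
only if $d\leq n(\ell-1)$.
\item Let $\pi$ be the largest integer of the form $\ell p^s$, $s\geq0$, with
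$\pi\leq d$ (and $\pi=\ell$ if $p=0$). Put $\ell_0=\ell$, unless $\ell=2$ and
$d$ is odd, in which case put $\ell_0=2p$ (and $\ell_0=\infty$ if $p=0$). Then
\[
\dd S_q(2,d)=
\begin{cases}
\infty, & \text{if } d<\ell_0,\\
2, & \text{if } \ell_0\leq d\leq 2\ell_0-4,\\
2\lfloor (d+3)/\pi\rfloor-2, & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{thmintro}

For example, if $\ell=5$ and $n=6$, the dominant dimension takes the values
$8,6,4,2,0$ on the ranges $5\leq d\leq6$, $7\leq d\leq10$, $11\leq d\leq16$,
$17\leq d\leq24$ and $d\geq25$ respectively.

The known case $n\geq d$ is an input to our proofs. The main tool for passing
to $n<d$ is a linkage principle which keeps track of the cohomological degree
(Proposition \ref{prop:link}). Its proof uses the rank one reduction from
Andersen's proof of the strong linkage principle \cite{An}. Bounds for
extensions with non-restricted simple modules, obtained through Steinberg's
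theorem, were studied for $n\geq d$ by Touz\'e \cite{To}. Projective-injective
polynomial modules are investigated in \cite{DVD,DG}, and for $n=2$ in
\cite{EH,EL}. We do not need, and do not obtain, their classification for
$n\geq3$ and $d>n(\ell-1)$.

\medskip
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:main} proves
Theorem \ref{A}. Section \ref{sec:input} lists the facts on $q$-Schur algebras
that we use and proves two auxiliary results. Theorems \ref{B} and \ref{C} are
proved in Sections \ref{sec:tensor} and \ref{sec:classical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The setting}
Let $A$ be a finite-dimensional $K$-algebra. Modules are finite-dimensional
left modules, and $D=\Hom_K(-,K)$. A \emph{duality} is a contravariant
self-equivalence ${}^\diamond(-)$ of the module category, and $M$ is
\emph{self-dual} if ${}^\diamond M\cong M$. For a complex $Z$ we write $\inf Z$
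for the least $i$ with $H_i(Z)\neq0$. The minimum of the empty set is $\infty$.

\subsection{Relative (co)dominant dimension}
Following \cite{Cr}, $Q\rcd_AM$ is the supremum of the integers $k\geq0$ for
which there is an exact sequence $Q_{k-1}\to\dots\to Q_0\to M\to0$, with terms
$Q_i\in\add Q$, that stays exact under $\Hom_A(Q,-)$. The number $Q\rdd_AM$ is
defined dually. If $Q$ is self-dual, then $Q\rdd_AM=Q\rcd_A{}^\diamond M$.

If $Q$ is the sum of the indecomposable projective-injective modules, then
$Q\rdd_AM$ is the classical dominant dimension $\dd M$. It is the least $i$
such that $\Ext^i_A(L,M)\neq0$ for some simple $L$ whose injective hull is not
projective.

Put $B=\End_A(Q)^{op}$, and let $C_Q(M)$ be the cone of the evaluation map
$Q\Lt_B\Hom_A(Q,M)\to M$. The next lemma restates \cite[Theorem 3.1.1]{Cr}.

\begin{Lemma}\label{lem:cone}
We have $Q\rcd_AM=\inf C_Q(M)$.
\end{Lemma}
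\begin{proof}
Taking right $\add Q$-approximations of $M$ and of the successive kernels gives
a complex $Q_\bullet\to M$. Any sequence as in the definition extends to such a
complex. Now $\Hom_A(Q,Q_\bullet)$ is a projective resolution of $\Hom_A(Q,M)$,
and $Q\otimes_B\Hom_A(Q,Q_\bullet)\cong Q_\bullet$. Hence $C_Q(M)$ is the
complex $Q_\bullet\to M$, with $M$ in degree $0$.
\end{proof}

When all these approximations are minimal, we call $Q_\bullet$ the
\emph{minimal $Q$-complex} of $M$. Then $\Hom_A(Q,Q_\bullet)$ is a minimal
projective resolution. The dual construction gives the \emph{minimal
$Q$-cocomplex}. Relative and classical dominant dimensions do not change under
field extensions.

\section{The main result}\label{sec:main}

Let $T$ be a basic $A$-module and let $Q$ be a direct summand of $T$. Put
$R=\End_A(T)^{op}$, write $Q=Te$ for an idempotent $e\in R$, and put $B=eRe$.
Each simple $R$-module $L$ corresponds to an indecomposable summand $T_L$ of
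$T$. Let $\cS$ be the set of those $L$ with $eL=0$, that is, with
$T_L\notin\add Q$. Define
\[t_0=\min\{i:\Tor^R_i(T,L)\neq0\text{ for some }L\in\cS\}.\]

\begin{Lemma}\label{lem:tor}
Let $Z$ be a complex of $R$-modules whose homology modules are
finite-dimensional and annihilated by $e$, and suppose that $z=\inf Z$ is an
integer. Then $H_i(T\Lt_RZ)=0$ for $i<t_0+z$. If $t_0<\infty$, then
$H_{t_0+z}(T\Lt_RZ)$ maps onto $\Tor^R_{t_0}(T,L)$ for every simple quotient
$L$ of $H_z(Z)$.
\end{Lemma}
\begin{proof}
On modules annihilated by $e$, the functors $\Tor^R_i(T,-)$ vanish for $i<t_0$.
So $\Tor^R_{t_0}(T,-)$ is right exact on these modules. The spectral sequence
$\Tor^R_i(T,H_j(Z))\Rightarrow H_{i+j}(T\Lt_RZ)$ gives the vanishing, and it
identifies the homology in degree $t_0+z$ with $\Tor^R_{t_0}(T,H_z(Z))$.
\end{proof}

\begin{Theorem}\label{thm:double}
Suppose that $A$ has a duality for which every $T_L$ is self-dual. Put
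$t=Q\rdd_AT$ and $f=T\rdd_AA$, and let $T_\bullet$ be the minimal $T$-complex
of $DA$. Then:
\begin{enumerate}[(a)]
\item $t=\min\{i:T_i\notin\add Q\}$;
\item $Q\rdd_AA\geq\min\{2t,f\}$, with equality unless $f=2t+1<\infty$.
\end{enumerate}
\end{Theorem}
\begin{proof}
If $\cS$ is empty, then $Q=T$ and $t=\infty$, and both claims hold. Assume that
$\cS$ is not empty. For an $R$-module $X$, let $E(X)$ be the cone of
$Re\Lt_BeX\to X$. Its homology is annihilated by $e$. If $X=\Hom_A(T,M)$, then
$eX=\Hom_A(Q,M)$, and the evaluation map for $Q$ factors as
$Q\Lt_BeX\to T\Lt_RX\to M$. The octahedral axiom gives a triangle
\begin{equation}\label{eq:tri}
T\Lt_RE(X)\longrightarrow C_Q(M)\longrightarrow C_T(M)\longrightarrow .
\end{equation}

First take $M=T$. Then $X=R$ and $C_T(T)=0$. Every member of $\cS$ is a
quotient of $H_0(E(R))=R/ReR$. Lemmas \ref{lem:cone} and \ref{lem:tor} give
$Q\rcd_AT=t_0$, and hence $t=t_0$ by duality.

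Next let $T^\bullet$ be the minimal $T$-cocomplex of $A$. Then
$\Hom_A(T^\bullet,T)$ is the minimal projective resolution of the right
$R$-module $T$. Thus $\Tor^R_i(T,L)\neq0$ if and only if $T_L$ is a summand of
$T^i$. In the same way, for $X=\Hom_A(T,DA)$, we have $\Ext^i_R(X,L)\neq0$ if
and only if $T_L$ is a summand of $T_i$. The duality takes $A$ to an injective
cogenerator and fixes each $T_L$, so $\add T^i=\add T_i$. Therefore
\begin{equation}\label{eq:sym}
\Tor^R_i(T,L)\neq0\iff\Ext^i_R(X,L)\neq0,
\end{equation}
and (a) follows.

For $L\in\cS$, adjunction gives
$\Hom(Re\Lt_BeX,L[i])=\Ext^i_B(eX,eL)=0$ in the derived category. Hence
$\Hom(E(X),L[i])\cong\Ext^i_R(X,L)$ for all $i$. If $z=\inf E(X)$ is finite,
the left side vanishes for $i<z$ and equals $\Hom_R(H_z(E(X)),L)$ for $i=z$. So
\eqref{eq:sym} shows that $\inf E(X)=t$. It also shows, when $t<\infty$, that
every simple quotient $L$ of $H_t(E(X))$ satisfies $\Tor^R_t(T,L)\neq0$. By
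Lemma \ref{lem:tor}, the complex $Z=T\Lt_RE(X)$ has $\inf Z=2t$.

Finally consider \eqref{eq:tri} for $M=DA$. By duality and Lemma
\ref{lem:cone}, we have $\inf C_Q(DA)=Q\rdd_AA$ and $\inf C_T(DA)=f$. The long
exact sequence gives the inequality in (b), which is an equality if
$t=f=\infty$. If $f$ is finite and $f\leq2t$, then $H_f(C_Q(DA))$ maps onto
$H_f(C_T(DA))\neq0$. If $t$ is finite and $f\geq2t+2$, then $H_{2t}(Z)\neq0$
embeds in $H_{2t}(C_Q(DA))$. This proves (b).
\end{proof}

Theorem \ref{A} follows, since the dimensions involved depend only on $\add T$
and $\add Q$.

\begin{Example}\label{ex:sharp}
Let $A=S(2,2)$ in characteristic $2$, let $Q=V^{\otimes2}$, and let
$T=Q\oplus L(2)$. Both summands are self-dual. The socle of $Q$ is $L(1,1)$, so
$t=0$, whereas $Q\rdd_AA=2$. The inequality is strict, and the theorem forces
$f=1$.
\end{Example}

For a characteristic tilting module $f=\infty$, and we recover \eqref{eq:CE}.
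We shall use it in the following form.

\begin{Cor}\label{cor:qh}
Let $A$ be quasi-hereditary with a simple preserving duality and characteristic
tilting module $T$, and let $Q\in\add T$. Let $T_\bullet\to DA$ be the minimal
$\add T$-resolution. Then
\begin{align}
Q\rdd_AA&=2\cdot Q\rdd_AT=2\min\{i:T_i\notin\add Q\},\label{eq:rel}\\
\dd A&=2\min\{i:\Ext^i_A(T,L(\mu))\neq0\text{ for some non-projective }I(\mu)\}.
\label{eq:cl}
\end{align}
Here $I(\mu)$ is the injective hull of the simple module $L(\mu)$. It is
projective if and only if it lies in $\add T$, and then its top is $L(\mu)$.
\end{Cor}
\begin{proof}
A projective-injective module has a standard and a costandard filtration, so it
lies in $\add T$. If $I(\mu)\in\add T$, then it is self-dual, hence the
projective cover of $L(\mu)$. Theorem \ref{thm:double} gives \eqref{eq:rel}.
For \eqref{eq:cl}, let $Q$ be the sum of the projective $I(\mu)$ and use
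$\Ext^i_A(L(\mu),T)\cong\Ext^i_A(T,L(\mu))$.
\end{proof}

\section{Input from Schur algebras}\label{sec:input}

From now on $K$ is algebraically closed. Let $G=G(n)$ be the quantum general
linear group of Dipper and Donkin \cite{DD}, with natural module $V$. Let
$F\colon G\to\bar G=GL_n$ be the Frobenius morphism. Bars indicate modules for
$\bar G$, and $Y^F$ is the pull-back of such a module $Y$. For $q=1$ we have
$G=\bar G$, and $F$ is the usual Frobenius morphism. Unless another source is
named, the facts (S1)--(S7) below are in \cite{Do1,Do2}; for $q=1$ see also
\cite{Jan}.

\subsection{Polynomial modules and twisted tensor products}
\begin{enumerate}[(S1)]
\item Modules for $S=S_q(n,d)$ are the polynomial $G$-modules of degree $d$,
and their $\Ext$-groups over $S$ and over $G$ agree. The algebra $S$ is
quasi-hereditary for the dominance order on partitions of $d$ with at most $n$
parts, and it has a simple preserving duality. We write $L(\lambda)$,
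$\Delta(\lambda)$, $\nabla(\lambda)$, $P(\lambda)$, $I(\lambda)$, $T(\lambda)$
for the usual modules. Tensor products of modules with $\nabla$-filtrations
have $\nabla$-filtrations, with multiplicities given by the
Littlewood--Richardson rule, and tensor products of tilting modules are
tilting. We have $\Sym^k=\nabla(k)$ and $\Lambda^k=\nabla(1^k)=T(1^k)$. Also
$DS\cong\bigoplus_\alpha\Sym^{\alpha_1}\otimes\dots\otimes\Sym^{\alpha_n}$,
where $\alpha$ runs over the compositions of $d$ into $n$ non-negative parts.

\item The indecomposable summands of $V^{\otimes d}$ are the $T(\lambda)$ with
$\lambda$ \emph{regular}, that is, without $\ell$ equal non-zero parts.

\item Call a partition $\lambda$ \emph{restricted} if
$\lambda_i-\lambda_{i+1}<\ell$ for all $i$, where $\lambda_{n+1}=0$.
Equivalently, the conjugate $\lambda'$ is regular. Each dominant weight is
uniquely of the form $\mu=\mu^0+\ell\mu^1$ with $\mu^0$ restricted and $\mu^1$
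dominant, and $L(\mu)\cong L(\mu^0)\otimes\bar L(\mu^1)^F$. The weight $\mu$ is
a partition if and only if $\mu^1$ is. The module $L(\mu^0)$ stays simple over
the Frobenius kernel $G_1$, so that
$\Hom_G(L(\mu^0)\otimes X^F,L(\mu^0)\otimes Y^F)\cong\Hom_{\bar G}(X,Y)$.
\end{enumerate}

Let $\cN$ be the class of polynomial modules having no composition factor with
restricted highest weight. By (S3), $X\otimes Y^F\in\cN$ whenever $X$ is
polynomial and $Y$ is polynomial of positive degree. The next lemma is of a
kind familiar from \cite{DVD,DG}.

\begin{Lemma}\label{lem:socle}
For each partition $\mu$, the module $I(\mu^0)\otimes\bar I(\mu^1)^F$ has socle
$L(\mu)$.
\end{Lemma}
\begin{proof}
Put $Y=\bar I(\mu^1)$. A map $L(\nu)\to I(\mu^0)\otimes Y^F$ corresponds by
adjunction to a map
\[\varphi\colon L(\nu^0)\otimes(\bar L(\nu^1)\otimes Y^*)^F\to I(\mu^0).\]
The composition factors of the source have highest weights $\nu^0+\ell\eta$. If
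$\varphi\neq0$, its image contains $L(\mu^0)$, so $\nu^0=\mu^0$. The image is
polynomial of degree $|\mu^0|$, so only $\eta=0$ occurs in it. As $L(\mu^0)$
has no self-extensions, the image is $L(\mu^0)$. Hence the socle of
$I(\mu^0)\otimes Y^F$ is that of $L(\mu^0)\otimes Y^F$, which is $L(\mu)$ by
(S3).
\end{proof}

\subsection{Comparison with the stable range}
Fix $N\geq\max\{n,d\}$. Tildes indicate modules for $G(N)$, and
$\wt S=S_q(N,d)$.

\begin{enumerate}[(S1),start=4]
\item There is an idempotent $e\in\wt S$ with $e\wt Se=S$. The exact functor
$X\mapsto eX$ commutes with tensor products and Frobenius twists. If $\lambda$
has at most $n$ parts, it sends $\wt L(\lambda)$, $\wt\Delta(\lambda)$,
$\wt\nabla(\lambda)$, $\wt I(\lambda)$, $\wt T(\lambda)$ to their counterparts
for $S$. Otherwise it kills $\wt L(\lambda)$, $\wt\Delta(\lambda)$,
$\wt\nabla(\lambda)$ and $\wt T(\lambda)$. If $X$ is filtered by modules
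$\wt\Delta(\lambda)$ with at most $n$ parts, then $X$ has a projective
resolution in $\add\wt Se$, and so
\[\Ext^i_{\wt S}(X,M)\cong\Ext^i_S(eX,eM)\quad\text{for all $i$ and $M$.}\]

\item The module $\wt I(\mu)$ is projective if and only if $\mu$ is restricted.
If $d\geq\ell$, then $\dd\wt S=2(\ell-1)$ \cite{FK,FM}. The algebra $\wt S$ is
Ringel self-dual, and the Ringel functor sends $\wt T(\lambda)$ to
$\wt P(\lambda')$ and $\wt I(\lambda)$ to $\wt T(\lambda')$
\cite[Chapter 4]{Do2}.

\item The hook partitions of $\ell$ form a block of weight one. So
$\nabla(\ell-i,1^i)$ has composition factors $L(\ell-i,1^i)$ and
$L(\ell-i-1,1^{i+1})$, the second being absent for $i=\ell-1$ \cite{Ja}. Here
symbols with too many parts mean zero. Since $L(\ell)=\bar V^F$, splicing gives
an exact sequence
\begin{equation}\label{eq:hook}
0\to\bar V^F\to\nabla(\ell)\to\nabla(\ell-1,1)\to\dots\to\nabla(1^\ell)\to0 .
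\end{equation}
\end{enumerate}

By (S5) and \eqref{eq:cl}, every tilting $\wt S$-module $X$ satisfies
\begin{equation}\label{eq:stable}
\Ext^i_{\wt S}(X,M)=0\qquad\text{for } i<\ell-1\text{ and }M\in\cN .
\end{equation}
By (S4), (S5) and Corollary \ref{cor:qh}, the $S$-module $I(\mu)$ is projective
whenever $\mu$ is restricted.

\subsection{Linkage and cohomological degree}
In this subsection $G=G(r)$. Let $B$ be the negative Borel subgroup, let
$K_\xi$ be the one-dimensional $B$-module of weight $\xi\in\mathbb Z^r$, and
put $\rho=(r-1,\dots,1,0)$. For $1\leq a<r$, let $s_a=(a,a+1)$ and let $P_a$ be
the corresponding minimal parabolic subgroup. We use Kempf's vanishing theorem,
the tensor identity, and the following rank one facts (see \cite[Section
3]{Do1} and \cite{Cox2}).

\begin{enumerate}[(S1),start=7]
\item The complex $R\Ind_B^{P_a}K_\xi$ is a module $\nabla_a(\xi)$ in degree
$0$, with simple socle $L_a(\xi)$, if $\xi_a\geq\xi_{a+1}$. It is zero if
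$\xi_a-\xi_{a+1}=-1$. Otherwise it is concentrated in cohomological degree $1$,
where it has the character of $\nabla_a(s_a(\xi+\rho)-\rho)$. If $L_a(\eta)$ is
a composition factor of $\nabla_a(\xi)$, then $\eta+\rho$ is congruent to
$\xi+\rho$ or to $s_a(\xi+\rho)$ modulo $\ell\mathbb Z^r$.
\end{enumerate}

\begin{Prop}\label{prop:link}
Let $\lambda$ be dominant. If $\Ext^i_B(\Delta(\lambda),K_\xi)\neq0$, then
\[\xi+\rho\equiv w(\lambda+\rho)\pmod{\ell\mathbb Z^r}\]
for some permutation $w$ of length at most $i$. The same conclusion holds if
$\xi$ is dominant and $\Ext^i_G(\Delta(\lambda),\nabla(\xi)\otimes Y^F)\neq0$
for some $\bar G$-module $Y$.
\end{Prop}
\begin{proof}
We use induction on $i$. If $\xi$ is dominant, the first group equals
$\Ext^i_G(\Delta(\lambda),\nabla(\xi))$, so $\xi=\lambda$ and we take $w=1$.

Otherwise choose $a$ with $\xi_a<\xi_{a+1}$. By (S7), we have $i\geq1$ and
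\[\Ext^{i-1}_{P_a}(\Delta(\lambda),R^1\Ind_B^{P_a}K_\xi)\neq0.\]
Let $\mathcal O$ be the set of weights $\eta$ with $\eta_a\geq\eta_{a+1}$ for
which $\eta+\rho$ is congruent to $\xi+\rho$ or to $s_a(\xi+\rho)$. Then
$\Ext^j_{P_a}(\Delta(\lambda),L_a(\eta))\neq0$ for some $\eta\in\mathcal O$ and
some $j\leq i-1$. Choose such a pair with $j$ minimal. The composition factors
of $\nabla_a(\eta)/L_a(\eta)$ have highest weights in $\mathcal O$. So, by
minimality, this non-zero group embeds in
\[\Ext^j_{P_a}(\Delta(\lambda),\nabla_a(\eta))\cong\Ext^j_B(\Delta(\lambda),K_\eta).\]
By induction, $\eta+\rho\equiv w'(\lambda+\rho)$ with $w'$ of length at most
$i-1$. One of $w'$ and $s_aw'$ is the required $w$.

For the last statement, the group in question is
$\Ext^i_B(\Delta(\lambda),K_\xi\otimes Y^F)$, and all weights of
$K_\xi\otimes Y^F$ are congruent to $\xi$.
\end{proof}

\section{The relative dominant dimension with respect to $V^{\otimes d}$}
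\label{sec:tensor}

Let $T$ be the characteristic tilting module of $S$, and put
$h=V^{\otimes d}\rdd_ST$. By \eqref{eq:rel} and (S2), $h$ is the first degree
in which some $T(\lambda)$ with $\lambda$ not regular occurs in the minimal
tilting resolution of $DS$. Moreover $V^{\otimes d}\rdd_SS=2h$.

\begin{Theorem}\label{thm:tensor}
Let $d\geq1$. If $n>\ell$ and $d\geq\ell$, then $h=\ell-1$. If $n=\ell$ and
$d=a\ell$, then $h=a(\ell-1)$. In all other cases $h=\infty$.
\end{Theorem}
\begin{proof}
In the cases other than the first two, all partitions of $d$ with at most $n$
parts are regular, so $h=\infty$.

\emph{The case $n>\ell$, $d\geq\ell$.} Let $\mu$ have at most $n$ parts.
Applying $e$ to the minimal tilting resolution of $\wt I(\mu)$ gives a finite
tilting resolution of $I(\mu)$. It is again minimal, because $e$ takes radical
maps between tilting modules to radical maps. The Ringel functor takes the
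first resolution to the minimal projective resolution of $\wt T(\mu')$. Hence
$h$ is the least $i$ such that
\[\Ext^i_{\wt S}(\wt T(\sigma),\wt L(\nu))\neq0\]
for some $\sigma,\nu$ with $\sigma_1\leq n$, $\nu_1\leq n$ and $\nu$ not
restricted. By \eqref{eq:stable}, $h\geq\ell-1$.

Now take $\nu=(1^{d-\ell})+(\ell)$. Then $\nu_1\leq\ell+1\leq n$, and
$\wt L(\nu)=\Lambda^{d-\ell}\otimes\bar V^F$ as a $G(N)$-module. Tensoring
\eqref{eq:hook} with $\Lambda^{d-\ell}$ shows that
$\Ext^i_{\wt S}(\wt T(\sigma),\wt L(\nu))=0$ for $i\geq\ell$. The set
$\{\sigma:\sigma_1\leq n\}$ is closed downwards in the dominance order. So
$\wt L(\nu)$ lies in the triangulated subcategory generated by the
corresponding $\wt T(\sigma)$, and these groups cannot vanish for all such
$\sigma$ and all $i$. Thus $h\leq\ell-1$.

\emph{The case $n=\ell$, $d=a\ell$.} The only partition which is not regular is
$(a^\ell)$, and $T(a^\ell)=\det^{a}$, where $\det=\Lambda^\ell$. For
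$X\in\add T$ put
\[\Phi(X)=\Hom_S(\textstyle\det^a,X)/\operatorname{rad}(\det^a,X).\]
This additive functor extends to a triangle functor from
$D^b(S)\simeq K^b(\add T)$ to $D^b(K)$. It turns a minimal complex into a
complex with zero differential which records the multiplicities of $\det^a$.
Thus $h=\inf\Phi(DS)$.

We claim that $\Phi(X\otimes\Lambda^i\otimes Y)=0$ whenever $0<i<\ell$ and
$X,Y$ are polynomial modules with degrees adding up to $d-i$. Replacing $X$ and
$Y$ by bounded complexes of tilting modules, we may assume that they are
tilting. By (S2), $\Lambda^i$ is a summand of $V^{\otimes i}$. Tilting modules
are determined by their characters, so $X\otimes\Lambda^i\otimes Y$ is a
summand of $Z\otimes V$ for a tilting module $Z$ of degree $d-1$. As
$\ell\nmid d-1$, we have $Z\in\add V^{\otimes(d-1)}$. Hence
$Z\otimes V\in\add V^{\otimes d}$, and the claim follows.

For $k\geq1$ there is the exact Koszul complex
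\[0\to\Sym^{k-\ell}\otimes\Lambda^\ell\to\dots\to\Sym^{k-1}\otimes\Lambda^1\to\Sym^k\to0,\]
in which negative symmetric powers are zero. (It is obtained by splicing the
two-step $\nabla$-filtrations given by Pieri's rule.) Together with the claim
it yields
\[\Phi(X\otimes\Sym^k\otimes Y)\cong
\Phi(X\otimes\Sym^{k-\ell}\otimes\textstyle\det\otimes Y)[\ell-1].\]
Apply this repeatedly to the factors of
$\Sym^{\alpha_1}\otimes\dots\otimes\Sym^{\alpha_n}$. We find that $\Phi$ sends
this module to $K[a(\ell-1)]$ if $\ell$ divides every $\alpha_j$, and to zero
otherwise. The first possibility occurs for $\alpha=(d,0,\dots,0)$. By (S1),
$h=a(\ell-1)$.
\end{proof}

This proves Theorem \ref{B}. Put $R(S)=\End_S(T)^{op}$ and
$\Gamma=\End_S(V^{\otimes d})^{op}$. The algebra $\Gamma$ is the quotient of
the Hecke algebra acting faithfully on $V^{\otimes d}$. Consider the Schur
functor from $R(S)$-modules to $\Gamma$-modules defined by the projective
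module $\Hom_S(T,V^{\otimes d})$. For $k\geq2$, Cruz proved that
$V^{\otimes d}\rcd_ST\geq k$ if and only if this functor defines a cover and
induces isomorphisms on $\Ext^j$, $0\leq j\leq k-2$, between modules with
standard filtrations \cite[Section 5.3]{Cr}; see also \cite[Section 2.5]{CE1}.
The largest such value of $k-2$ is the \emph{Hemmer--Nakano dimension}.

\begin{Cor}\label{cor:HN}
If the number $h$ of Theorem \ref{thm:tensor} is at least $2$, then the
Hemmer--Nakano dimension of this cover of $\Gamma$ is $h-2$. If $h=1$, the
functor is not fully faithful on modules with standard filtrations.
\end{Cor}

\begin{Remark}
For $S(p,2p)$ the corollary gives $2p-4$, in agreement with \cite{CE1} for
$p=2$. The number $4p-6$ stated in the introduction of the arXiv version of
\cite{CE2} is $2h-2$ rather than $h-2$.
\end{Remark}

\section{The dominant dimension of $S_q(n,d)$}\label{sec:classical}

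Assume that $d\geq\ell$, and let $m$ be the least positive integer with
$(n-m)(\ell-m)\leq d-\ell$. Then $m\leq\min\{n,\ell\}$, and $m\geq2$ if and
only if $d\leq n(\ell-1)$.

\subsection{Degrees at most $n(\ell-1)$}
In this subsection $m\geq2$, so that
\begin{equation}\label{eq:m}
(n-k)(\ell-k)+\ell>d\qquad\text{for }0\leq k\leq m-1 .
\end{equation}

\begin{Lemma}\label{lem:vanish}
Let $M=\wt\nabla(\kappa)\otimes Y^F$ be of degree $d$, where $\kappa$ has at
most $n$ parts and $Y$ is polynomial. If $\lambda$ is a partition of $d$ with
more than $n$ parts, then $\Ext^j_{\wt S}(\wt\Delta(\lambda),M)=0$ for
$j\leq m-1$.
\end{Lemma}
\begin{proof}
Let $\lambda$ have exactly $r>n$ parts. By (S4) we may compute the group over
$G(r)$. Suppose it is non-zero. Proposition \ref{prop:link} gives
$\kappa+\rho\equiv w(\lambda+\rho)$ with $w$ of length at most $j$. The last
entry of $\kappa+\rho$ is $0$. The last entry of $w(\lambda+\rho)$ is
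$\lambda_{r-k}+k$ for some $0\leq k\leq j$. This entry is positive and
divisible by $\ell$, so $\lambda_{r-k}\geq\ell-k>0$. Counting the first $r-k$
rows and the last $k$ rows separately, we get
\[d\geq(r-k)(\ell-k)+k\geq(n+1-k)(\ell-k)+k=(n-k)(\ell-k)+\ell .\]
This contradicts \eqref{eq:m}.
\end{proof}

The partitions with at most $n$ parts are closed upwards in the dominance
order. So every $\wt S$-module $X$ with a standard filtration fits into an
exact sequence
\begin{equation}\label{eq:split}
0\to X'\to X\to X''\to0,
\end{equation}
where the standard factors of $X'$ have at most $n$ parts and those of $X''$
have more. Since $eX'=eX$, (S4) turns the associated long exact sequence into
\begin{multline}\label{eq:les}
\Ext^i_{\wt S}(X,M)\to\Ext^i_S(eX,eM)\\
\to\Ext^{i+1}_{\wt S}(X'',M)\to\Ext^{i+1}_{\wt S}(X,M).
\end{multline}

\begin{Theorem}\label{thm:small}
If $n\geq2$ and $\ell\leq d\leq n(\ell-1)$, then $\dd S=2(m-1)$.
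\end{Theorem}
\begin{proof}
Let $\tau$ be the least $i$ such that $\Ext^i_S(T,-)$ is non-zero on some
$S$-module in $\cN$. We show that $\tau=m-1$.

\emph{Step 1: $\tau\geq m-1$.} Let $i<m-1$, and assume inductively that
$\Ext^{i-1}_S(T,-)$ vanishes on $\cN$. Let $\mu$ be non-restricted. The
cokernel of
\[L(\mu)\hookrightarrow\nabla(\mu^0)\otimes\bar L(\mu^1)^F\]
lies in $\cN$. So it suffices to show that $\Ext^i_S(T,-)$ vanishes on the
module on the right. That module is $eM$, where
$M=\wt\nabla(\mu^0)\otimes Y^F\in\cN$ and $Y$ is the simple $GL_N$-module of
highest weight $\mu^1$. Write $T=eX$ with $X$ tilting. The first term of
\eqref{eq:les} vanishes by \eqref{eq:stable}, as $m\leq\ell$. The third
vanishes by Lemma \ref{lem:vanish}. Hence so does the second.

\emph{Step 2: $\tau\leq\min\{n,\ell\}-1$.} The module
$U=\Sym^{d-\ell}\otimes\bar V^F$ lies in $\cN$. By \eqref{eq:hook}, it has a
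coresolution of length $\min\{n,\ell\}-1$ by modules with $\nabla$-filtrations.
Thus $\Ext^i_S(T,U)=0$ for $i\geq\min\{n,\ell\}$. These groups are not all
zero, since $T$ generates $D^b(S)$.

\emph{Step 3: $\tau\leq m-1$ when $m<\min\{n,\ell\}$.} Put
$c=d-\ell-(n-m)(\ell-m)\geq0$. By \eqref{eq:m} with $k=m-1$, and since
$m\geq2$,
\[c\leq(n-m)+(\ell-m)\leq(n-m)(\ell-1).\]
So there is a partition $\nu$ of $c$ with at most $n-m$ parts, each at most
$\ell-1$. Put
\[\kappa=\nu+((\ell-m)^{n-m}),\qquad
\lambda=(\kappa_1,\dots,\kappa_{n-m},\ell-m,1^m).\]
Then $\lambda$ is a restricted partition of $d$ with $n+1$ parts, and the skew
diagram $\lambda/\kappa$ is the hook $(\ell-m,1^m)$. Let $M$ be the
$G(N)$-module $\wt\nabla(\kappa)\otimes\bar V^F\in\cN$. Tensor \eqref{eq:hook}
with $\wt\nabla(\kappa)$ and apply $\Hom(\wt\Delta(\lambda),-)$. This gives a
complex computing $\Ext^*_{\wt S}(\wt\Delta(\lambda),M)$. The dimension of its
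$i$-th term is the Littlewood--Richardson coefficient
$c^\lambda_{\kappa,(\ell-i,1^i)}=\delta_{im}$. Therefore
\[\Ext^m_{\wt S}(\wt\Delta(\lambda),M)\neq0.\]

Take $X=\wt P(\lambda)$, which is tilting by (S5). In \eqref{eq:split}, the
module $X''$ maps onto $\wt\Delta(\lambda)$, and the kernel is filtered by
standard modules with more than $n$ parts. By Lemma \ref{lem:vanish},
$\Ext^{m-1}_{\wt S}(-,M)$ vanishes on this kernel. Hence
$\Ext^m_{\wt S}(X'',M)\neq0$. As $X$ is projective, \eqref{eq:les} gives
$\Ext^{m-1}_S(eX,eM)\neq0$. Here $eX\in\add T$ and $eM\in\cN$, so
$\tau\leq m-1$.

\emph{Conclusion.} We have shown that $\tau=m-1\geq1$. In particular
$\Hom_S(T,L(\mu))=0$ for non-restricted $\mu$. By the last assertion of
Corollary \ref{cor:qh}, such an $I(\mu)$ is not projective. We noted after
\eqref{eq:stable} that $I(\mu)$ is projective for restricted $\mu$. Now
\eqref{eq:cl} gives $\dd S=2\tau$.
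\end{proof}

\subsection{Larger degrees when $n\geq3$}

\begin{Theorem}\label{thm:large}
If $n\geq3$ and $d>n(\ell-1)$, then $\dd S=0$.
\end{Theorem}
\begin{proof}
The symmetric algebra of $V$ is a polynomial ring $K[x_1,\dots,x_n]$ whose
multiplication is a $G$-homomorphism. Its subalgebra
$K[x_1^\ell,\dots,x_n^\ell]$ is the Frobenius twist of the symmetric algebra of
$\bar V$. Let $J$ be the ideal generated by the $x_i^\ell$, and let
$W^a=\Sym^a/(J\cap\Sym^a)$.

Choose $b$ minimal with $a:=d-\ell b\leq n(\ell-1)$. Then $b\geq1$ and $a>0$,
and $W^a\neq0$. Every monomial of degree $d$ lies in $J^b$. So, comparing
monomial bases, multiplication induces an isomorphism
\begin{equation}\label{eq:top}
W^a\otimes(\overline{\Sym}{}^b)^F\cong\Sym^d/(J^{b+1}\cap\Sym^d).
\end{equation}
Choose simple quotients $L(\mu^0)$ of $W^a$ and $\bar L(\mu^1)$ of
$\overline{\Sym}{}^b$. All entries of the weights of $W^a$ are less than
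$\ell$, so $\mu^0$ is restricted. Put $\mu=\mu^0+\ell\mu^1$. By \eqref{eq:top},
there is a surjection $\theta\colon\Sym^d\to L(\mu)$. Dually, $L(\mu)$ embeds
in the projective module $\Delta(d)$.

Suppose that $\dd S\geq1$. Then $I(\mu)$ is projective. We claim that it equals
its submodule $M=I(\mu^0)\otimes\bar I(\mu^1)^F$ given by Lemma
\ref{lem:socle}. Since $I(\mu^0)\cong P(\mu^0)$, there is a map
$I(\mu^0)\to\Sym^a$ whose composite with $\Sym^a\to W^a\to L(\mu^0)$ is
surjective. By reciprocity, $\bar\nabla(b)=\overline{\Sym}{}^b$ occurs in a
costandard filtration of $\bar I(\mu^1)$. As $(b)$ is the largest weight, it is
a quotient of $\bar I(\mu^1)$. Multiplying these maps, we obtain
$g\colon M\to\Sym^d$ with $\theta g\neq0$.

The $S$-module $\Sym^d$ is injective, so $g$ extends to a map $\hat g$ on
$I(\mu)$. The indecomposable projective module $I(\mu)$ has a unique maximal
submodule, which must be $\ker(\theta\hat g)$. It does not contain $M$. Hence
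$M=I(\mu)$, as claimed.

Now restrict $M$ to the subgroup $G(2)$ acting on the first two coordinates. By
(S1), $M$ is a summand of a sum of tensor products of symmetric powers. These
restrict to sums of tensor products of symmetric powers for $G(2)$. So the
restriction of $M$ has a $\nabla$-filtration.

On the other hand, a polynomial $G$-module decomposes over $G(2)$ according to
the last $n-2$ entries of its weights. By reciprocity, $I(\mu^0)$ has a section
$\Sym^a$, so it has the weight $(0,0,a,0,\dots,0)$. It therefore has a non-zero
$G(2)$-summand of degree $0$, and thus a trivial summand. Similarly,
$\bar I(\mu^1)$ has the weight $(1,0,b-1,0,\dots,0)$. It therefore has a
non-zero $GL_2$-summand of degree $1$, and thus a summand isomorphic to the
natural module. Consequently the two-dimensional $G(2)$-module $L(\ell,0)$ is a
summand of $M$. It has no $\nabla$-filtration, because
$\dim\nabla(\ell,0)=\ell+1>2$. This is a contradiction.
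\end{proof}

Theorems \ref{thm:small} and \ref{thm:large} prove Theorem \ref{C}(a).

\subsection{The case $n=2$}
We label modules by $x=\lambda_1-\lambda_2+1$ and write $L[x]$, $T[x]$, and so
on. The labels for $S_q(2,d)$ are the integers $1\leq x\leq d+1$ with
$x\equiv d+1\pmod2$. To form $\Ext$-groups between modules whose labels have
the same parity, we twist by a power of the determinant so that their degrees
agree. For labels of different parity the groups are declared to be zero.

Let $k\geq1$ and $0\leq c<\ell$. Up to determinant twists,
\[T[k\ell+c]\cong T[\ell+c]\otimes\bar T[k]^F,\qquad
L[k\ell-c]\cong L[\ell-c]\otimes\bar L[k]^F,\]
and $T[\ell+c]$ restricts to the projective cover of $L[\ell-c]$ over $G_1$
\cite[Section 3.4]{Do2}. For $c>0$, the module $\nabla[k\ell+c]$ has a
submodule $L[c]\otimes\bar\nabla[k+1]^F$ with quotient
$L[\ell-c]\otimes\bar\nabla[k]^F$ \cite{Cox1}. The modules
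$\bar L[k]=\bar\nabla[k]=\bar T[k]$ with $k\leq p$ (all $k$, if $p=0$) have no
higher extensions between them.

\begin{Lemma}\label{lem:two}
\begin{enumerate}[(a)]
\item Let $\varpi=\ell p^s$ with $s\geq0$ (and $\varpi=\ell$ if $p=0$). For
$k,k'\geq1$ and $0\leq c,c'<\varpi$, the group
$\Ext^i_G(T[k\varpi+c],L[k'\varpi-c'])$ is zero if $c\neq c'$. It is isomorphic
to $\Ext^i_{\bar G}(\bar T[k],\bar L[k'])$ if $c=c'$.
\item Let $0<c<\ell$ and $j\geq0$, with $j<p$ if $p>0$. Put $k=c$ if $j$ is
even and $k=\ell-c$ if $j$ is odd. Then $\Ext^j_G(T[k],L[j\ell+c])\neq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $\varpi=\ell$. The first module is projective over $G_1$, so the
Lyndon--Hochschild--Serre spectral sequence for $G_1$ collapses. There are no
non-zero $G_1$-homomorphisms unless $c=c'$. If $c=c'$, a comparison of degrees
shows that the determinant twists agree over $G_1$ exactly when
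$k\equiv k'\pmod 2$. In that case the $G_1$-homomorphisms form the module
$\Hom_K(\bar T[k],\bar L[k'])^F$, with both modules in the same degree. This
proves the case $\varpi=\ell$. The general case follows by applying it $s$ more
times to $\bar G$.

(b) For $1\leq i\leq j$ and $0<u<\ell$, the module $\nabla[i\ell+u]$ has
exactly the composition factors $L[i\ell+u]$ and $L[i\ell-u]$. Splicing gives
an exact sequence
\[0\to L[j\ell+c]\to\nabla[j\ell+c]\to\nabla[j\ell-c]\to\dots\to\nabla[k]\to0\]
with $\nabla[k]$ in degree $j$. Now apply $\Hom_G(T[k],-)$, noting that
$T[k]=\Delta[k]$.
\end{proof}

\begin{Theorem}\label{thm:two}
For $d\geq\ell$, the dominant dimension of $S=S_q(2,d)$ is as stated in
Theorem \ref{C}(b).
\end{Theorem}
\begin{proof}
Put $\delta=d+1$ and $a=\lfloor(\delta+2)/\pi\rfloor$. Then $\pi<\delta$, and
$\delta\leq p\pi$ if $p>0$. If $\pi>\ell$, put $\pi'=\pi/p$.

\emph{Step 1: projective tilting modules.} Let $x=k\pi+c\leq\delta$ be a label,
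with $k\geq1$ and $0\leq c<\pi$. Every label is of the form $k'\pi-c'$ with
$0\leq c'<\pi$, and $k,k'\leq p$ if $p>0$. By Lemma \ref{lem:two}(a), $T[x]$ is
the projective cover of $L[k\pi-c]$. Being self-dual, it is also the injective
hull of this module.

If $d<\ell_0$, then $\pi=2$ and all labels are even. So $T$ is
projective-injective and $\dd S=\infty$. From now on let $d\geq\ell_0$.

\emph{Step 2: $\dd S\geq2(a-1)$.} Suppose that all composition factors of a
module have labels at most $j\pi$, where $1\leq j\leq a-1$. Such a label is
$k\pi-c$ with $k\leq j$ and $0\leq c<\pi$. We have
$k\pi+c\leq a\pi-1\leq\delta+1$, and so $k\pi+c\leq\delta$ by parity. By Step
1, the injective hull of the module is projective, and its composition factors
have labels at most $(j+1)\pi$. Starting from $T[x]$ with $x<\pi$ and
iterating, we get $\dd T[x]\geq a-1$. The other summands of $T$ are
projective-injective. Now use \eqref{eq:rel}.

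\emph{Step 3: equality holds if $a\geq2$.} Choose $u\in\{1,2\}$ such that
$y=(a-1)\pi+u$ has the parity of $\delta$. If $\pi=2$, then $\delta$ is odd,
because $d\geq\ell_0$. It follows in all cases that $u<\pi$, and that $a\leq p$
if $p>0$. Since $y\leq a\pi-1\leq\delta+1$, the number $y$ is a label.

Suppose that $I[y]$ is projective. Then it is $T[x]$ for some $x\geq y>\pi$,
and Step 1 forces $x=(a+1)\pi-u>\delta$. This is impossible, so $I[y]$ is not
projective. By \eqref{eq:cl}, it remains to show that
$\Ext^{a-1}_S(T,L[y])\neq0$.

If $\pi=\ell$, this is Lemma \ref{lem:two}(b). If $\pi>\ell$, write
$y=k'\pi'-c$ with $k'=(a-1)p+1$ and $c=\pi'-u$. Lemma \ref{lem:two}(b) for
$\bar G$ gives $k<p$ with $\Ext^{a-1}_{\bar G}(\bar T[k],\bar L[k'])\neq0$. By
Lemma \ref{lem:two}(a), $\Ext^{a-1}_G(T[k\pi'+c],L[y])\neq0$, and
$k\pi'+c<\pi$ is a label.

\emph{Step 4: $\dd S=2$ if $a=1$ and $\pi=\ell_0$.} These conditions say that
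$\ell_0\leq d\leq2\ell_0-4$. If $\ell_0=\ell$, apply Theorem \ref{thm:small},
with $m=2$.

Otherwise $\ell=2$ and all labels are even. By Lemma \ref{lem:two}(a),
\[\Ext^i_G(T[2k],L[2k'])\cong\Ext^i_{\bar G}(\bar T[k],\bar L[k']).\]
These groups determine which tilting modules are projective, as well as their
tops. So \eqref{eq:cl} shows that $\dd S$ is the smaller of the dominant
dimensions of the classical Schur algebras $S(2,(d-1)/2)$ and $S(2,(d-3)/2)$.
Since $p\leq(d-1)/2\leq2p-3$, Theorem \ref{thm:small} shows that the first is
$2$ and the second is $2$ or $\infty$.

\emph{Step 5: $\dd S=0$ if $a=1$ and $\pi>\ell_0$.} Put $w=2\pi-\delta$, so
that $3\leq w<\pi$. Put $k=\max\{1,\lfloor w/\pi'\rfloor\}$, so that $k<p$.
Choose $u\in\{1,2\}$ such that $x=(k+1)\pi'-u$ has the parity of $\delta$, and
put $y=(k-1)\pi'+u$. If $\pi'=2$, then $\ell_0=2$, so $\delta$ is odd and
$u=1$. Thus $u<\pi'$ in all cases, and
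\[y<w\leq x<\pi,\qquad \pi'\leq x .\]
Indeed, $x$ is the largest integer below $(k+1)\pi'$ with the parity of $w$.
Also, either $w\geq k\pi'>y$, or else $w<\pi'$ and $y=u<w$.

By Lemma \ref{lem:two}(a) and self-duality, the modules $T[z]$ with
$\pi'\leq z<\pi$ have simple, pairwise non-isomorphic socles. The top and the
socle of $T[x]$ are $L[y]$. By \eqref{eq:cl}, it suffices to show that $I[y]$
is not projective.

Suppose that it is, say $I[y]=T[z]$. As $T[x]$ embeds in $I[y]$, we have
$z\geq x$. If $z\geq\pi$, then Step 1 gives $y=2\pi-z\geq w$, which is false.
Hence $z=x$, and $T[x]$ is projective. But $2\pi-x\leq\delta$ is a label, and
Lemma \ref{lem:two} gives
\[\Ext^1_S(T[x],L[2\pi-x])\cong\Ext^1_{\bar G}(\bar T[k],\bar L[2p-k])\neq0 .\]
This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{DVD}

\bibitem[An]{An} H.~H. Andersen, \emph{The strong linkage principle}, J. Reine
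Angew. Math. 315 (1980), 53--59.

\bibitem[Co1]{Cox1} A. Cox, \emph{$\Ext^1$ for Weyl modules for $q$-$GL(2,k)$},
Math. Proc. Cambridge Philos. Soc. 124 (1998), 231--251.

\bibitem[Co2]{Cox2} A. Cox, \emph{The blocks of the $q$-Schur algebra}, J.
Algebra 207 (1998), 306--325.

\bibitem[Cr]{Cr} T. Cruz, \emph{On split quasi-hereditary covers and Ringel
duality}, Forum Math. Sigma 12 (2024). Numbering as cited in \cite{CE1}.

\bibitem[CE1]{CE1} T. Cruz and K. Erdmann, \emph{Quasi-hereditary covers of
Temperley-Lieb algebras and relative dominant dimension}, arXiv:2212.00099.

\bibitem[CE2]{CE2} T. Cruz and K. Erdmann, \emph{Homological dimensions of
Schur algebras $S(p,2p)$ and an Auslander-type correspondence},
arXiv:2507.04460.

\bibitem[DVD]{DVD} M. De Visscher and S. Donkin, \emph{On projective and
injective polynomial modules}, Math. Z. 251 (2005), 333--358.

\bibitem[DD]{DD} R. Dipper and S. Donkin, \emph{Quantum $GL_n$}, Proc. London
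Math. Soc. 63 (1991), 165--211.

\bibitem[Do1]{Do1} S. Donkin, \emph{Standard homological properties for quantum
$GL_n$}, J. Algebra 181 (1996), 235--266.

\bibitem[Do2]{Do2} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc.
Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem[DG]{DG} S. Donkin and H. Geranios, \emph{Polynomially and
infinitesimally injective modules}, arXiv:1704.02405.

\bibitem[EH]{EH} K. Erdmann and A. Henke, \emph{On Ringel duality for Schur
algebras}, Math. Proc. Cambridge Philos. Soc. 132 (2002), 97--116.

\bibitem[EL]{EL} K. Erdmann and S. Law, \emph{Torsion pairs and Ringel duality
for Schur algebras}, arXiv:2104.05317.

\bibitem[Fa]{Fa} M. Fang, \emph{Permanents, Doty coalgebras and dominant
dimension of Schur algebras}, Adv. Math. 264 (2014), 155--182.

\bibitem[FK]{FK} M. Fang and S. Koenig, \emph{Schur functors and dominant
dimension}, Trans. Amer. Math. Soc. 363 (2011), 1555--1576.

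\bibitem[FM]{FM} M. Fang and H. Miyachi, \emph{Hochschild cohomology and
dominant dimension}, Trans. Amer. Math. Soc. 371 (2019), 5267--5292.

\bibitem[HN]{HN} D.~J. Hemmer and D.~K. Nakano, \emph{Specht filtrations for
Hecke algebras of type A}, J. London Math. Soc. 69 (2004), 623--638.

\bibitem[HX]{HX} J. Hu and Z. Xiao, \emph{Tilting modules, dominant dimensions
and Brauer-Schur-Weyl duality}, arXiv:2005.02306.

\bibitem[Jam]{Ja} G. James, \emph{The decomposition matrices of $GL_n(q)$ for
$n\leq10$}, Proc. London Math. Soc. 60 (1990), 225--265.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups},
2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ma]{Ma} V. Mazorchuk, \emph{On finitistic dimension of stratified
algebras}, arXiv:math/0603179.

\bibitem[MO]{MO} V. Mazorchuk and S. Ovsienko, \emph{Finitistic dimension of
properly stratified algebras}, Adv. Math. 186 (2004), 251--265.

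\bibitem[Ro]{Rou} R. Rouquier, \emph{$q$-Schur algebras and complex reflection
groups}, Mosc. Math. J. 8 (2008), 119--158.

\bibitem[To]{To} A. Touz\'e, \emph{Connectedness of cup products for polynomial
representations of $GL_n$ and applications}, Ann. K-Theory 3 (2018), 287--329.

\end{thebibliography}

\end{document}
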